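\documentclass[10pt,a4paper,oneside,final]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm,tikz-cd}
\usepackage{hyperref}
\hypersetup{breaklinks=true,hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Dd}{\mathrm d}
\newcommand{\Hh}{\mathrm H}
\newcommand{\BB}{\mathrm B}
\newcommand{\RR}{\mathrm R}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Or}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
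\title[Poincar\'e duality models beyond simple connectivity]{Uniqueness of differential Poincar\'e duality models beyond simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, in characteristic zero, any two differential Poincar\'e duality
models of a nilpotent homotopy type are joined by a zig-zag of four injective
quasi-isomorphisms of such models. Two arrows suffice if one of the models is
connected and either the first cohomology vanishes or the equivalence is given by
a $C_\infty$-morphism with finitely many components. The latter statement needs no
nilpotency and contains H\'ajek's theorem for 1-connected models. The results are
sharp: four arrows can be necessary, and without nilpotency there may be no
zig-zag of finite-dimensional algebras at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Introduction}

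How are two chain-level Poincar\'e duality models of one homotopy type related?
Lambrechts and Stanley showed, for sufficiently connected models, that both map
quasi-isomorphically to a third one, and they conjectured that their connectivity
assumptions are superfluous~\cite[Section~7]{LS}. H\'ajek established this for
all 1-connected models in characteristic zero
\cite{Hodge},~\cite[Theorem~1.1]{Unique}. He also found models with $\Hh^1\ne0$
that have no \emph{connected} common target~\cite[Example~4.1]{Unique}. This
leaves open whether two arbitrary models have a non-connected common target, or
are at least joined by a zig-zag of models. Here we show that the zig-zag exists
for all nilpotent homotopy types, determine its optimal length, and show that both
questions have a negative answer in general.

We work over a field $\K$ of characteristic zero and use the terminology
of~\cite{Unique}. All commutative differential graded algebras (CDGAs) are unital
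and non-negatively graded. A CDGA $V$ is \emph{connected} if $V^0=\K$, and
\emph{of finite type} if every $V^i$ is finite-dimensional. An \emph{oriented
PDGA} of degree $n$ is a CDGA with a functional $\Or\colon V\to\K$, supported in
degree $n$ and zero on coboundaries, such that the pairing $\Or(v_1v_2)$ makes
$\Hh(V)$ a finite-dimensional Poincar\'e duality algebra. If the pairing is
perfect on $V$ itself, then $V$ is a \emph{dPD algebra}. Thus a dPD algebra is
finite-dimensional, but it need not be connected. PDGA morphisms are required to
preserve the orientation on cohomology, and \emph{weakly equivalent} means joined
by a zig-zag of PDGA quasi-isomorphisms. A PDGA morphism from a dPD algebra to an
oriented PDGA is automatically injective and preserves the chain-level
orientation~\cite[Lemma~3.13]{Hodge}.

We call $V$ \emph{nilpotent} if $\Hh^0(V)=\K$ and its minimal Sullivan model is of
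finite type. This condition depends only on the homotopy type. It holds if
$\Hh^0(V)=\K$ and $\Hh^1(V)=0$, and for every model of a closed oriented nilpotent
manifold.

\begin{theorem}\label{Thm:Nilpotent}
Let $V$ and $V'$ be weakly equivalent nilpotent dPD algebras. Then there are dPD
algebras $T$, $P$, $T'$ and PDGA quasi-isomorphisms
\[
\begin{tikzcd}[row sep=small,column sep=small]
& T && T' &\\
V\arrow[hook]{ur} && P\arrow[hook']{ul}\arrow[hook]{ur} && V'\arrow[hook']{ul}
\end{tikzcd}
\]
which induce the same isomorphism $\Hh(V)\simeq\Hh(V')$ as the given zig-zag.
The algebra $P$ is connected and depends only on the weak equivalence class.
\end{theorem}

The next theorem gives criteria for a common target. We call a
$C_\infty$-morphism \emph{polynomial} if only finitely many of its components are
nonzero; definitions are recalled in Section~\ref{Sec:Extension}.

\begin{theorem}\label{Thm:Target}
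Let $V$ and $V'$ be dPD algebras with $V'$ connected, and let
$\psi\colon\Hh(V')\to\Hh(V)$ be induced by a zig-zag of PDGA quasi-isomorphisms.
Then there are an oriented PDGA $T$ with a nondegenerate chain-level pairing and
PDGA quasi-isomorphisms
\[
 V\xhookrightarrow{\ \iota\ }T\xhookleftarrow{\ \iota'\ }V',
 \qquad \iota'_*=\iota_*\psi.
\]
One can take $T$ to be a dPD algebra if either
\begin{enumerate}
\item[(a)] $\psi$ is induced by a polynomial $C_\infty$-morphism
$V'\rightsquigarrow V$, or
\item[(b)] $\Hh^1(V)=0$.
\end{enumerate}
In case \textup{(b)}, $T$ is connected if $V$ is.
\end{theorem}

H\'ajek's theorem is case~(b) with $V$ and $V'$ both 1-connected. Case~(a) applies
also to non-nilpotent algebras, among them those
of~\cite[Example~4.1]{Unique}; see Remark~\ref{Rem:Weights}.

\begin{theorem}\label{Thm:Sharp}
\leavevmode
\begin{enumerate}
\item[(a)] There are weakly equivalent connected nilpotent dPD algebras with
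$\dim\Hh^1=1$ that are not joined by fewer than four quasi-isomorphisms of dPD
algebras. They have no common quasi-isomorphic target of finite type.
\item[(b)] For every $n\ge17$ there are weakly equivalent connected dPD algebras
of degree $n$ that are not joined by any zig-zag of quasi-isomorphisms of CDGAs of
finite type.
\end{enumerate}
\end{theorem}

So in Theorem~\ref{Thm:Nilpotent} the length cannot be reduced and nilpotency
cannot be omitted. By the first assertion of Theorem~\ref{Thm:Target}, what fails
in both examples is only the finite-dimensionality of the target. We do not
characterize all pairs that have a common dPD target, and we do not treat positive
characteristic.

As in~\cite{LS,Unique}, we start from a homotopy pushout $D$ that receives both
algebras. When $\Hh^1\ne0$, the space $D^0$ is infinite-dimensional, and the
extensions of Hodge type used in~\cite{Hodge,Unique} are not available. We instead
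find a suitable ideal $I\subset D$ and attach the dual of $D/I$ in a single step
(Lemma~\ref{Lem:Double}). This is a variant of the square-zero extension of an
algebra by its dual, which appears in~\cite{Bordemann,Lambrechts,CLS,MSZ}. The new
ingredients are the ideals. Proposition~\ref{Prop:Rectify} obtains them from a
weight filtration on the bar construction, and Proposition~\ref{Prop:Base}
constructs $P$ from the ideal generated by a cocycle of degree one.

The counterexamples use the twisted differentials $\Dd+\omega$, where $\omega$ is
a cocycle of degree one. It is known that their cohomology jump loci are homotopy
invariant near $\omega=0$ but not globally~\cite{DP,MPPS}. We use products of
twisted classes. Example~\ref{Ex:Four} multiplies classes that come from two
different models, and Example~\ref{Ex:None} uses a hermitian form over a field of
rational functions.

\section{Extension by the dual of a quotient}\label{Sec:Extension}

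Let $D$ be an oriented PDGA of degree $n$. Write $D^\vee$ for the dg $D$-module of
graded linear functionals on $D$, with $(D^\vee)^i=(D^{n-i})^*$. Then
\[
 \varphi\colon D\to D^\vee,\qquad\varphi(x)\coloneqq\Or(x\cdot-),
\]
is a morphism of dg modules. For odd $n$ we set $V^{n/2}\coloneqq0$.

\begin{lemma}\label{Lem:Double}
Let $J\subset I$ be dg ideals of $D$ such that $\Or(JI)=0$ and $D/I$ vanishes in
degrees above $n$. Let $N\subset D^\vee$ consist of the functionals that vanish
on~$I$. Assume that
\begin{equation}\label{Eq:Lagrange}
 \text{the pairing on $I/J$ is nondegenerate and $\varphi\colon J\to N$ is a
 quasi-isomorphism.}
\end{equation}
Give $D\oplus N$ the square-zero product on $N$ and set
\[
 T\coloneqq(D\oplus N)/\Gamma,\qquad
 \Gamma\coloneqq\{(x,-\varphi(x))\mid x\in J\}.
\]
Then $T$ is an oriented PDGA with a nondegenerate pairing, and $D\to T$ is an
orientation-preserving quasi-isomorphism. It is a dPD algebra if $D/J$ is
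finite-dimensional. It is connected if $D$ is connected and $(D/I)^n=0$.

Condition~\eqref{Eq:Lagrange} holds if there is an orientation-preserving
quasi-isomorphism $V\into D$ from a dPD algebra that restricts to a
quasi-isomorphism $V^{>n/2}\into J$ and satisfies $I=J\oplus V^{n/2}$.
\end{lemma}

\begin{proof}
The module $N$ is non-negatively graded, so $D\oplus N$ is a CDGA. Since $I$
annihilates $N$, the subcomplex $\Gamma$ is an ideal. The projection $\Gamma\to N$
is a quasi-isomorphism. Hence so is $D\oplus\Gamma\to D\oplus N$, and, after
dividing by $\Gamma$, so is $D\to T$. The functional
$(x,\xi)\mapsto\Or(x)+\xi(1)$ vanishes on $\Gamma$ and on coboundaries, and thus
defines an orientation of $T$ that extends $\Or$.

Suppose that the class of $(x,\xi)$ is perpendicular to $T$. Pairing with $N$
gives $x\in I$, and pairing with $I$ then gives $x\in J$. The class is therefore
represented by $(0,\xi+\varphi(x))$, and pairing with $D$ shows that it is zero.
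The claims on dimension and connectedness follow from the exact sequence
$0\to N\to T\to D/J\to0$.

In the situation of the last assertion, the pairing on $I/J=V^{n/2}$ is perfect.
By the five lemma, $V^{\ge n/2}\to I$ and $V/V^{\ge n/2}\to D/I$ are
quasi-isomorphisms. So the outer maps in
\[
 V^{>n/2}\longrightarrow J\xrightarrow{\ \varphi\ }N
 \longrightarrow(V/V^{\ge n/2})^\vee
\]
are quasi-isomorphisms. The composite is an isomorphism by Poincar\'e duality
on~$V$.
\end{proof}

We recall some standard notions from~\cite[Chapters~2, 10, 11 and~13]{LV}. Let $A$
be a connected CDGA with augmentation ideal $A^+$. Its bar construction $\BB A$ is
spanned by the words $[a_1|\dots|a_l]$, $a_i\in A^+$, of degree $\sum(|a_i|-1)$.
It is a commutative dg Hopf algebra under the shuffle product and deconcatenation.
A \emph{$C_\infty$-morphism} $f\colon A\rightsquigarrow V$ to a CDGA is a twisting
cochain $\BB A\to V$ that vanishes on the empty word and on shuffle products of
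two nonempty words. Its \emph{components} $f_l\colon(A^+)^{\otimes l}\to V$ have
degree $1-l$. The chain map $f_1$ and the unit define
$f_*\colon\Hh(A)\to\Hh(V)$. Equivalently, $f$ is a DGA morphism $\RR A\to V$ from
the cobar--bar construction $\RR A$. This is the free graded commutative algebra on
the nonempty words modulo shuffle products, with degrees raised by one. Its
differential is the sum of the bar differential and a quadratic term given by
deconcatenation.

\begin{proposition}\label{Prop:Rectify}
Let $V$ be a dPD algebra of degree $n$, let $A$ be a connected CDGA of finite
type, and let $f\colon A\rightsquigarrow V$ be a $C_\infty$-morphism. Then there
are an oriented PDGA $T$ with a nondegenerate pairing, a PDGA quasi-isomorphism
$\iota\colon V\to T$, and a DGA morphism $\iota'\colon A\to T$ with
$\iota'_*=\iota_*f_*$. If $f$ is polynomial, then $T$ can be chosen to be a dPD
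algebra.
\end{proposition}

\begin{proof}
Form the two-sided twisted tensor product
\[
 D\coloneqq V\otimes\BB A\otimes A.
\]
Its differential is the tensor product differential plus two terms, which send
$v\otimes[a_1|\dots|a_l]\otimes a$, with the usual signs, to
\begin{equation}\label{Eq:Twist}
 \sum_{i\ge1}\pm vf_i(a_1,\dots,a_i)\otimes[a_{i+1}|\dots|a_l]\otimes a
 \quad\text{and}\quad
 \pm v\otimes[a_1|\dots|a_{l-1}]\otimes a_la.
\end{equation}
Both terms are derivations, because deconcatenation is multiplicative and the
twisting cochains $f$ and $\BB A\to A$ vanish on shuffle products. Hence $D$ is a
CDGA containing $V$ and $A$. For a cocycle $a\in A^+$ we have
\begin{equation}\label{Eq:Cohomologous}
 \Dd(1\otimes[a]\otimes1)=\pm\bigl(f_1(a)-a\bigr).
\end{equation}

We now introduce weights. If $f$ is polynomial, choose $\ell\ge1$ with $f_i=0$ for
$i>\ell$ and put $\eta\coloneqq1/(\ell+1)$. Otherwise put $\eta\coloneqq0$.
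Consider a monomial $v\otimes[a_1|\dots|a_l]\otimes a$ with homogeneous entries,
where $a=1$ or $a\in A^+$. Its \emph{letters} are $a_1,\dots,a_l$, together with
$a$ if $a\in A^+$. Its \emph{weight} is
\[
 |v|+\sum_{\text{letters }b}\bigl(|b|-1+\eta\bigr)\ \ge0.
\]
Differentiating $v$ or a letter raises the weight by $1$. Multiplying two letters
raises it by $1-\eta>0$. The term of~\eqref{Eq:Twist} containing $f_i$ raises it
by $1-i\eta$, which is positive whenever $f_i\ne0$. The only remaining part of the
differential is
\[
 \delta\bigl(v\otimes[a_1|\dots|a_l]\otimes1\bigr)
 =\pm v\otimes[a_1|\dots|a_{l-1}]\otimes a_l\qquad(l\ge1),
\]
with $\delta=0$ on all other monomials, and $\delta$ preserves the weight. The
product of monomials of weights $p$ and $q$ is a sum of monomials of weight at
least $p+q$.

Write $D=V\oplus W$, where $W$ is spanned by the monomials with at least one
letter, and let $W_p$ be the part of $W$ of weight $p$. Then $W$ is an ideal of the
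underlying graded algebra. The formula for $\delta$ shows that each
$(W_p,\delta)$ is acyclic. Let $\FF^p$ and $\FF^{>p}$ be spanned by the monomials
of weight $\ge p$ and $>p$, respectively, and let
$\GG^p\coloneqq\FF^{>p}\oplus W_p$. These are dg ideals, and
$\FF^p\GG^q\subset\GG^{p+q}$. Set
\[
 \bar D\coloneqq D/\GG^n,\qquad
 I\coloneqq\FF^{n/2}/\GG^n,\qquad
 J\coloneqq\GG^{n/2}/\GG^n.
\]
Then $V\subset\bar D$, $JI=0$, and $I=J\oplus V^{n/2}$.

Only finitely many weights occur in $\bar D$. The associated graded complexes of
$\bar D/V$ and $J/V^{>n/2}$ are direct sums of complexes $(W_p,\delta)$. Hence
$V\into\bar D$ and $V^{>n/2}\into J$ are quasi-isomorphisms. We extend the
orientation of $V$ to $\bar D$ along a chain retraction.

A monomial of degree $e$ has weight at least $e-1$. So $\bar D/I$ lives in degrees
$e\le\lceil n/2\rceil\le n$. Lemma~\ref{Lem:Double} now gives a quasi-isomorphism
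$\bar D\to T$. Let $\iota$ and $\iota'$ be the induced maps from $V$ and $A$. They
satisfy $\iota'_*=\iota_*f_*$ by~\eqref{Eq:Cohomologous}. If $\eta>0$, then a
monomial of weight at most $n$ has at most $n/\eta$ letters, each of degree at most
$n+1$. In this case $\bar D$ is finite-dimensional and $T$ is a dPD algebra.
\end{proof}

\section{Proof of uniqueness}\label{Sec:Uniqueness}

Given a zig-zag between $V$ and $V'$ with $\Hh^0(V)=\K$, choose a minimal Sullivan
model $M=\Lambda U$ and quasi-isomorphisms
\begin{equation}\label{Eq:Span}
 V\xleftarrow{\ \rho\ }M\xrightarrow{\ \rho'\ }V'
\end{equation}
that induce the same isomorphism on cohomology as the
zig-zag~\cite[Sections~12 and~14]{FHT}. We orient $\Hh(M)$ accordingly.

By a \emph{filtration} of a CDGA $A$ we mean dg ideals
$A=\FF^0\supset\FF^1\supset\cdots$ with zero intersection such that
$\FF^p\FF^q\subset\FF^{p+q}$ and $\FF^1$ lies in positive degrees. A
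\emph{filtered quasi-isomorphism} is a DGA morphism that restricts to a
quasi-isomorphism on every $\FF^p$. The following lemma is a filtered form of the
well-known invertibility of quasi-isomorphisms by $C_\infty$-morphisms.

\begin{lemma}\label{Lem:Invert}
Let $j\colon M\to A$ be a filtered quasi-isomorphism of connected CDGAs with $A$
finite-dimensional. Let $\rho\colon M\to V$ be a DGA morphism to a dPD algebra of
degree $n$. Then there is a $C_\infty$-morphism $f\colon A\rightsquigarrow V$ with
$f_*=\rho_*j_*^{-1}$. If $A^1\subset\FF^1A$ and $\rho(\FF^{k+1}M)=0$ for some $k$,
then $f$ can be chosen to be polynomial.
\end{lemma}

\begin{proof}
Split the filtration of $A^+$ by a weight grading of the underlying graded vector
space. Let $Y$ be a copy of $A^+$, give $\Dd y$ the weight of $y\in Y$, and equip
\[
 \tilde M\coloneqq M\otimes\Lambda(Y\oplus\Dd Y)
\]
with the tensor product filtration. The augmentation ideal of
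$\Lambda(Y\oplus\Dd Y)$ is acyclic in each weight, so $M\into\tilde M$ is a
filtered quasi-isomorphism. Extend $j$ to $q\colon\tilde M\to A$ by the identity
on $Y$. Then every $q\colon\FF^p\tilde M\to\FF^pA$ is a surjective
quasi-isomorphism.

Let $\pi\colon\RR A\to A$ correspond to the identity of $A$. Grade the generators
of $\RR A$ by the total weight of their letters; neither $\Dd$ nor $\pi$ lowers the
weight. Choose a basis of generators that is homogeneous in length, degree and
weight. Order it by increasing length and, for equal length, by decreasing degree.
Then $\Dd z$ involves only generators that precede $z$. We lift $\pi$ to
$g\colon\RR A\to\tilde M$ by induction. If $z$ has weight $p$, then $g(\Dd z)$ is a
cocycle in $\FF^p\tilde M$ with image $\Dd\pi(z)$. Hence there is
$g(z)\in\FF^p\tilde M$ with $\Dd g(z)=g(\Dd z)$ and $qg(z)=\pi(z)$.

Let $f$ be the composite of $g$, the retraction $\tilde M\to M$ that kills $Y$ and
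$\Dd Y$, and $\rho$. Since $qg_1$ is the identity of $A^+$, we have
$f_*=\rho_*j_*^{-1}$. Under the additional assumptions, $f_l(a_1,\dots,a_l)$
vanishes if more than $k$ of the $a_i$ have degree one. It also vanishes if at
least $n$ of them have degree at least two, for then its degree exceeds $n$. Thus
$f_l=0$ for $l\ge n+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Target}]
Apply Lemma~\ref{Lem:Invert} to~\eqref{Eq:Span} with the trivial filtrations
$\FF^1=0$. This gives a $C_\infty$-morphism $V'\rightsquigarrow V$ that induces
$\psi$. The first assertion and case~(a) now follow from
Proposition~\ref{Prop:Rectify}.

Suppose that $\Hh^1(V)=0$. If the degree $n$ is at most $2$, then $V'$ is $\K$ or
$\K[w]/(w^2)$ with $|w|=2$, and it maps directly to $T\coloneqq V$. Let $n\ge3$.
The space $U$ is of finite type and lies in degrees $\ge2$. As
in~\cite[Section~7]{LS} and~\cite[Section~3]{Unique}, take the relative Sullivan
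model $D'=M\otimes M\otimes\Lambda(sU)$ of the multiplication of $M$, where
$|su|=|u|-1$, and set
\[
 D\coloneqq V\otimes_MD'\otimes_MV',\qquad
 \Omega\coloneqq\K\otimes_MD'\otimes_MV'=\Lambda(sU)\otimes V'.
\]
Since $D'$ is semi-free over $M\otimes M$, the inclusions of $V$ and $V'$ into $D$
are quasi-isomorphisms that identify the cohomologies through $\psi$. For the same
reason $\Hh(\Omega)=\Hh(\K\otimes_MD')=\K$. The algebra $\Omega$ is connected and
of finite type. As a graded algebra $D=V\otimes\Omega$, and its differential is
$1\otimes\Dd_\Omega$ up to terms that raise the degree in $V$. We extend the
orientation of $V$ to $D$.

Choose a complement $C^i$ of the cocycles in $\Omega^i$ for each $i\ge1$. Note that
$C^1=\Omega^1$. With $r\coloneqq\lfloor n/2\rfloor+1$, put
\[
 J\coloneqq V^r\oplus\bigoplus_{i<r}\bigl(V^i\otimes C^{r-i}\bigr)\oplus D^{>r},
 \qquad I\coloneqq J\oplus V^{n/2}.
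\]
Both are dg ideals, because $D^0=V^0$ and, for even $n$, $D^1V^{n/2}\subset J$. We
have $\Or(JI)=0$ for degree reasons. Filtering by the degree in $V$ gives
\[
 \gr J=\bigl(V^{\ge r}\otimes\Omega\bigr)\oplus
 \bigoplus_{i<r}V^i\otimes\bigl(C^{r-i}\oplus\Omega^{>r-i}\bigr),
\]
and the summands with $i<r$ are acyclic. Hence $V^{>n/2}\into J$ is a
quasi-isomorphism. Finally, $D/J$ is finite-dimensional and lives in degrees at
most $r<n$, and $D$ is connected if $V$ is. Lemma~\ref{Lem:Double} completes the
proof.
\end{proof}

\begin{remark}[Positive weights]\label{Rem:Weights}
Suppose that $V\leftarrow E\to V'$ are PDGA quasi-isomorphisms of connected
algebras that preserve an additional weight grading, positive on the augmentation
ideals. Filtering by weight, we obtain condition~(a) from Lemma~\ref{Lem:Invert}.
This applies to~\cite[Example~4.1]{Unique}: in the notation used there, give
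$a,b,\eta,\gamma$ weight $1$ and $c,\alpha,\beta$ weight $2$. The two algebras of
that example therefore have a common dPD target, which is necessarily not
connected.
\end{remark}

It remains to construct the algebra $P$ of Theorem~\ref{Thm:Nilpotent}. We need an
algebraic counterpart of Gottlieb's theorem that the fibre inherits Poincar\'e
duality~\cite{Gottlieb}.

\begin{lemma}\label{Lem:Fibre}
Let $M=\Lambda U$ be a minimal Sullivan algebra of finite type that is an oriented
PDGA of degree $n$, and let $a_1,\dots,a_k$ be a basis of $U^1$. Then
$F\coloneqq M/(U^1)$ is an oriented PDGA of degree $n-k$ with the orientation
$x\mapsto\Or(a_1\cdots a_kx)$.
\end{lemma}

\begin{proof}
We may assume that $\Dd a_i\in\Lambda(a_1,\dots,a_{i-1})$. By induction it suffices
to prove that $M'\coloneqq M/(a)$, where $a\coloneqq a_1$, is an oriented PDGA of
degree $n-1$ for $\Or'(x)\coloneqq\Or(ax)$. Write $M=\Lambda(a)\otimes M'$ and
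$\Dd x=\Dd'x+a\,\theta x$ for $x\in M'$. Then $\theta$ is a derivation of degree
zero that commutes with $\Dd'$. By the Sullivan condition it is locally nilpotent,
hence nilpotent in each degree. From $\Or\circ\Dd=0$ we get $\Or'\circ\Dd'=0$, and
$\Or'(\theta x)=0$ whenever $\Dd'x=0$.

The sequence $0\to aM'\to M\to M'\to0$ yields
\[
 0\longrightarrow a\cdot\coker\theta_*\longrightarrow\Hh(M)
 \longrightarrow\ker\theta_*\longrightarrow0.
\]
On $\Hh^i(M')$, the kernel and cokernel of $\theta_*$ have the same dimension, which
is positive unless $\Hh^i(M')=0$. So $\Hh(M')$ is finite-dimensional, and
$L\coloneqq a\cdot\coker\theta_*$ has half the dimension of $\Hh(M)$. Since
$a^2=0$, it follows that $L^\perp=L$.

The radical of the pairing on $\Hh(M')$ is stable under $\theta_*$. If it is
nonzero, it contains a nonzero class in $\ker\theta_*$. A lift of this class to
$\Hh(M)$ lies in $L^\perp=L$ and so maps to zero in $\Hh(M')$, a contradiction.
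\end{proof}

\begin{proposition}\label{Prop:Base}
Let $M=\Lambda U$ be a minimal Sullivan PDGA of degree $n$ and of finite type with
$k\coloneqq\dim U^1\ge1$. Filter $M$ by the powers of the ideal $(U^1)$. Then there
are a connected filtered dPD algebra $P$ with $P^1\subset\FF^1P$ and a filtered
PDGA quasi-isomorphism $M\to P$.
\end{proposition}

\begin{proof}
Choose a closed element $a\in U^1\setminus\{0\}$ and write
\[
 E\coloneqq\Lambda U^1=\Lambda(a)\otimes E',\qquad
 M=E\otimes F,\qquad M'\coloneqq M/(a)=E'\otimes F
\]
as graded algebras. Then $\FF^pM=E^{\ge p}\otimes F$, and the differential of
$\gr M$ is $1\otimes\Dd_F$. By Lemma~\ref{Lem:Fibre}, $\Hh(F)$ is a Poincar\'e
duality algebra of degree $n-k$.

Choose a complement $C^i$ of the cocycles in $F^i$ for each $i$, and set
\[
 L\coloneqq\bigoplus_{p=0}^{k-1}E'^{\,p}\otimes
 \bigl(C^{n-1-p}\oplus F^{>n-1-p}\bigr)\subset M'.
\]
This space lies in degrees $\ge n-1$ and contains $M'^{\,\ge n}$, so it is a dg
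ideal of the connected algebra $M'$. Since $n-1-p\ge n-k$, the complex $\gr L$ is
acyclic. Hence $aL$ is an acyclic subcomplex of $M$, and we can choose the
chain-level orientation $\Or$ of $M$ so that $\Or(aL)=0$.

Let $I\coloneqq aM\oplus L$ be the preimage of $L$ in $M$. As $C^0=0$ and $F^1=0$,
the space $L$ lies in degrees at least $\max(2,n-1)>n/2$. Since
$I\cdot I\subset aL+L\cdot L$, we obtain $\Or(I\cdot I)=0$. The quotient $M/I=M'/L$
is finite-dimensional and lives in degrees below $n$. We will apply
Lemma~\ref{Lem:Double} with $J=I$.

Filter $N=(M/I)^\vee$ by letting $\FF^pN$ consist of the functionals that vanish on
$\FF^{k+1-p}M$. Since $\FF^{k+1}M=0$, the map $\varphi\colon I\to N$ is filtered.
Since $\FF^kM\subset aM$, we have $N=\FF^1N$. As $\gr L$ is acyclic, the maps
\[
 aE'^{\,p-1}\otimes F\longrightarrow\gr^pI,\qquad
 E'^{\,k-p}\otimes F\longrightarrow\gr^{k-p}(M/I)
\]
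are quasi-isomorphisms. The pairing between their sources is the tensor product of
the perfect pairing $aE'^{\,p-1}\times E'^{\,k-p}\to E^k$ with the pairing on $F$,
and the latter is perfect on cohomology. Therefore $\gr^p\varphi$ is a
quasi-isomorphism for all $p$. The filtrations are finite, so $\varphi$ is a
quasi-isomorphism on every $\FF^p$.

Lemma~\ref{Lem:Double} now gives a connected dPD algebra $P=(M\oplus N)/\Gamma$. Let
$\FF^pP$ be the image of $\FF^pM\oplus\FF^pN$. This filtration is multiplicative,
and $P^1\subset\FF^1P$ because $M^1=U^1$ and $N=\FF^1N$. The exact sequences
\[
 0\longrightarrow\FF^pI\longrightarrow\FF^pM\oplus\FF^pN
 \longrightarrow\FF^pP\longrightarrow0
\]
show, as in the proof of Lemma~\ref{Lem:Double}, that $M\to P$ is a filtered
quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Nilpotent}]
Consider~\eqref{Eq:Span}. If $U^1=0$, then $M$ is weakly equivalent to a
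1-connected dPD algebra $P$ by~\cite[Theorem~1.1]{LS}, after rescaling the
orientation of $P$. We apply Theorem~\ref{Thm:Target}(b) to the pairs $(V,P)$ and
$(V',P)$.

If $k=\dim U^1\ge1$, take $j\colon M\to P$ from Proposition~\ref{Prop:Base}. Since
$\FF^{k+1}M=0$, Lemma~\ref{Lem:Invert} gives polynomial $C_\infty$-morphisms
$P\rightsquigarrow V$ and $P\rightsquigarrow V'$ that induce $\rho_*j_*^{-1}$ and
$\rho'_*j_*^{-1}$. We apply Theorem~\ref{Thm:Target}(a) to both. In either case $P$
is chosen from $M$ and its cohomology orientation alone.
\end{proof}

\section{Counterexamples}\label{Sec:Examples}

The two examples below prove Theorem~\ref{Thm:Sharp}. Both use the following
observation.

\begin{lemma}\label{Lem:Primitive}
In a CDGA $T$ of finite type, every coboundary of degree one has a nilpotent
primitive.
\end{lemma}

\begin{proof}
By the Jordan decomposition, any $s\in T^0$ is the sum of a nilpotent element and a
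root $s_0$ of a separable polynomial $p$. Then $p'(s_0)$ is invertible and
$p'(s_0)\,\Dd s_0=0$, so $\Dd s_0=0$.
\end{proof}

\begin{example}[Four arrows are necessary]\label{Ex:Four}
We first construct an algebra with a derivation that can be rescaled only by a
sign. On $\K^3$ with coordinates $X,Y,Z$, let
\[
 Q\coloneqq Y^2-2XZ,\qquad\Phi\coloneqq Q^2(Q+X^2),\qquad
 \theta(X,Y,Z)\coloneqq(0,X,Y).
\]
Place $\K^3$ in degree $2$ and define a functional $\Or_R$ on $\Sym^6\K^3$ by
$\Or_R(e^6)=\Phi(e)$. Let $R$ be the quotient of $\Sym\K^3$ by the radical of the
associated pairing. It is a Poincar\'e duality algebra of degree $12$. We have
$R^2=\K^3$, since a translation that preserves $\Phi$ would preserve its
nondegenerate factor $Q$. The flow of $\theta$ preserves $X$ and $Q$, so $\theta$
extends to a nilpotent derivation of $R$ with $\Or_R\circ\theta=0$.

Suppose that a graded automorphism $g$ of $R$ satisfies
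$g\theta g^{-1}=\lambda\theta$ with $\lambda\ne0$. We claim that $\lambda=\pm1$.
Indeed, $\Phi\circ g$ is a multiple of $\Phi$, so unique factorization gives
$Q\circ g=\beta Q$ and $(Q+X^2)\circ g=\beta'(Q+X^2)$. Thus
\[
 (X\circ g)^2=(\beta'-\beta)Q+\beta'X^2.
\]
The right-hand side has rank three unless $\beta'=\beta$, so
$(X\circ g)^2=\beta X^2$. Using $Q\circ\theta=X^2$, we get
\[
 \beta X^2=Q\circ\theta\circ g=\lambda^{-2}\,Q\circ g\circ\theta
 =\lambda^{-2}\beta X^2,
\]
which proves the claim.

For $w=(w_1,w_2)\in\{(1,2),(2,1)\}$, consider the CDGA
\[
 \begin{gathered}
 S_w\coloneqq R\otimes\Lambda(a,x_1,y_1,u_1,v_1,x_2,y_2,u_2,v_2),\qquad|a|=1,\\
 |u_1|=|v_1|=16,\quad|x_1|=|y_1|=31,\quad
 |u_2|=|v_2|=128,\quad|x_2|=|y_2|=255,\\
 \Dd r=a\,\theta r\ \ (r\in R),\qquad\Dd x_i=w_iax_i,\qquad\Dd y_i=-w_iay_i,
 \end{gathered}
\]
in which $a,u_i,v_i$ are closed. Set
\[
 V_w\coloneqq S_w/(u_i^2-ax_i,\ v_i^2-ay_i\mid i=1,2),\qquad
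 V\coloneqq V_{(1,2)},\qquad V'\coloneqq V_{(2,1)}.
\]
Adjoining a square root of an element to a Poincar\'e duality algebra preserves
Poincar\'e duality. So the pairing defined by
$\Or(r\,a\prod_ix_iy_iu_iv_i)\coloneqq\Or_R(r)$ is perfect, of degree $873$. The
space $V_w^{872}=R^{12}\prod_ix_iy_iu_iv_i$ consists of cocycles. Hence $V$ and $V'$
are connected dPD algebras.

\smallskip\noindent\emph{The homotopy type.}
Adjoin to $S_w$ odd generators with $\Dd z_i=u_i^2-ax_i$ and
$\Dd z_i'=v_i^2-ay_i$. The resulting algebra maps quasi-isomorphically onto $V_w$.
The elements $z_i+x_i/w_i$ and $z_i'-y_i/w_i$ have differentials $u_i^2$ and
$v_i^2$, so it also maps quasi-isomorphically onto $S_w/(u_i^2,v_i^2)$. Grade the
latter algebra by giving $x_i$ weight $w_i$, $y_i$ weight $-w_i$, and all other
generators weight zero. The part of weight $c\ne0$ is acyclic, since $\theta+c$ is
invertible on $R$. The part of weight zero is
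\[
 P\coloneqq\bigl(\Lambda(a)\otimes R,\ a\theta\bigr)\otimes G,\qquad
 G\coloneqq\K[h_i,u_i,v_i\mid i=1,2]/(h_i^2,u_i^2,v_i^2),
\]
where $h_i=x_iy_i$ and $G$ has zero differential. It does not depend on $w$, and
all these maps preserve the orientation. Thus $V$ and $V'$ are weakly equivalent,
and $\Hh^1(P)=\K[a]$.

For a CDGA $W$ with a cocycle $a$ of degree one, let $W[s]\coloneqq W\otimes\K[s]$
with $\Dd s=-a$. The algebra $\Hh(W[s])$ together with the derivation $\partial_s$
is invariant under quasi-isomorphisms, as one sees by filtering by the degree
in~$s$. It does not change if a coboundary is added to $a$. Replacing $a$ by
$\lambda a$ replaces $\partial_s$ by $\lambda^{-1}\partial_s$. For $W=P$, the map
$r\mapsto e^{s\theta}r$ gives
\[
 \Hh(P[s])\simeq R\otimes G,\qquad\partial_s=\theta\otimes1.
\]
This has two consequences. First, if $\Lambda(a)\otimes\Lambda U\to P$ is a relative
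minimal model, then $\Lambda U$ is a minimal model of $P[s]$, whose cohomology is
1-connected and finite-dimensional. So $U$ is of finite type, and $V$ and $V'$ are
nilpotent. Second, $R$ is the subalgebra of $R\otimes G$ generated in degree two.
By the claim above, every zig-zag of DGA quasi-isomorphisms between $V$ and $V'$
therefore sends $[a]$ to $\pm[a]$.

\smallskip\noindent\emph{The obstruction.}
We show that there is no diagram of DGA quasi-isomorphisms
\begin{equation}\label{Eq:Forbidden}
 V\longleftarrow V_1\longrightarrow T\longleftarrow V_1'\longrightarrow V'
\end{equation}
with $V_1,V_1'$ dPD algebras and $T$ of finite type. After composing arrows and
inserting identities, every zig-zag of at most three quasi-isomorphisms of dPD
algebras has this form. So does a common target of finite type.

The outer maps in~\eqref{Eq:Forbidden} preserve the orientation up to a nonzero
scalar, so they are injective. The subalgebra generated by $R,a,x_1,y_1,u_1,v_1$
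has top degree $107$, and $R\otimes\Lambda(a)$ has top degree $13$. Counting degrees
gives
\[
 \begin{gathered}
 V^1=\K a,\qquad V^{15}=V^{127}=0,\qquad P^{286}=0,\qquad P^{510}=\K h_2,\\
 V^{|u_i|}=\Span\{u_i,v_i\},\qquad V^{|x_i|}=\Span\{x_i,y_i\}.
 \end{gathered}
\]
Thus $a,u_i,v_i$ are the only cocycles in their cohomology classes, and they belong
to $V_1$. Then $V_1$ contains the coboundaries $u_i^2=ax_i$ and $v_i^2=ay_i$. Their
primitives in $V$ are unique, so $x_i,y_i\in V_1$. The same holds for $V_1'$.

Write $a,x,y$ for the images in $T$ of $a,x_1,y_1\in V_1$, and $a',x',y'$ for the
images of $a,x_2,y_2\in V_1'$. Then
\[
 \Dd x=ax,\qquad\Dd y=-ay,\qquad\Dd x'=a'x',\qquad\Dd y'=-a'y',
\]
and $[a']=\pm[a]$. Replacing $(a',x',y')$ by $(-a',y',x')$ if necessary, we may
assume that $a+a'=\Dd s$, with $s$ nilpotent by Lemma~\ref{Lem:Primitive}. The
elements
\[
 e^{-s}xx'\qquad\text{and}\qquad e^{s}yy'
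\]
are closed of degree $286$, hence exact. Their product is $\pm(xy)(x'y')$. Identify
$\Hh(T)$ with $\Hh(P)$ through $V$. Then $[xy]=h_1$, and $[x'y']$ is a nonzero class
of degree $510$, hence a nonzero multiple of $h_2$. This contradicts $h_1h_2\ne0$.
\end{example}

\begin{example}[No zig-zag of finite type]\label{Ex:None}
Let $E\coloneqq\Lambda(a_1,a_2)$ with closed generators of degree one. Let $Eb$ be
the free $E$-module on a closed generator of degree $6$, and put
$h\coloneqq a_1a_2b$. Given a dg $E$-module $N$ in degrees $\ge4$ and a symmetric
bilinear form $\beta$ on $N^4$, define the CDGA
\[
 A(N,\beta)\coloneqq E\oplus N\oplus Eb,
\]
where $zz'\coloneqq\beta(z,z')h$ for $z,z'\in N^4$ and all other products in
$N\oplus Eb$ vanish. We take
\[
 N^4\coloneqq\Span\{x,p_1,p_2\},\qquad N^5\coloneqq\Span\{q_1,q_2\},\qquad
 \Dd p_i=a_ix=q_i,
\]
with $\Dd x=a_ip_j=0$ and $N$ zero in other degrees. For $\mu\in\K$, let
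$\beta_\mu(x,x)=1$ and $\beta_\mu(p_1,p_2)=\beta_\mu(p_2,p_1)=\mu/2$, all other
values on the basis being zero. Fix $n\ge17$ and form the square-zero extension
\[
 V_\mu\coloneqq A_\mu\oplus A_\mu^\vee,\qquad A_\mu\coloneqq A(N,\beta_\mu),\qquad
 \Or(z,\xi)\coloneqq\xi(1).
\]
It is a connected dPD algebra of degree $n$ that agrees with $A_\mu$ in degrees
$\le8$. We show that $V_0$ and $V_1$ have the properties stated in
Theorem~\ref{Thm:Sharp}(b).

\smallskip\noindent\emph{The homotopy type.}
Let $\tilde N\coloneqq E\otimes\K[s_1,s_2]$, with the polynomials placed in degree
$4$ and $\Dd=\sum_ia_i\partial_{s_i}$. The $E$-linear map $\tilde N\to N$ that sends
$1$ to $x$, $s_i$ to $p_i$, and all other monomials to zero is a quasi-isomorphism.
We identify a bilinear form on $\K[s_1,s_2]$ with a power series $\beta(t,t')$ in
$t=(t_1,t_2)$ and $t'=(t_1',t_2')$, its value on $(f,f')$ being
$\beta(\partial_s,\partial_{s'})f(s)f'(s')|_{s=s'=0}$. Then $\beta_0$ pulls back to
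$1$, and $\beta_1$ pulls back to
\[
 \beta\coloneqq1+\tfrac12(t_1t_2'+t_2t_1').
\]
Put $g(t)\coloneqq\sqrt{1-t_1t_2}\in\K[[t]]$ and $\beta'\coloneqq g(t)g(t')$. The
automorphism $g(\partial_s)$ of $\tilde N$ gives
$A(\tilde N,\beta')\cong A(\tilde N,1)$. Since $\beta$ and $\beta'$ agree for
$t'=-t$, we can write
\[
 \beta-\beta'=(t_1+t_1')\gamma_1+(t_2+t_2')\gamma_2
\]
with symmetric series $\gamma_i$. Let $m,m'\colon\tilde N\otimes_E\tilde N\to Eb$ be
the products defined by $\beta,\beta'$. Let $\kappa$ be the $E$-linear map of degree
$-1$ between these modules with
\[
 \kappa(f\otimes f')\coloneqq\gamma_2(f,f')\,a_1b-\gamma_1(f,f')\,a_2b
 \qquad(f,f'\in\K[s_1,s_2]).
\]
Then $\kappa\circ\Dd=m-m'$ and $\Dd\circ\kappa=0$. Hence
$m'+\tau(m-m')+\Dd\tau\cdot\kappa$, with $|\tau|=0$, is a symmetric chain map. Using
it as the product on $\tilde N$, we get a CDGA
\[
 E\oplus\tilde N\oplus\bigl(\Lambda(\tau,\Dd\tau)\otimes Eb\bigr).
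\]
Evaluation at $\tau=0$ and $\tau=1$ gives quasi-isomorphisms onto
$A(\tilde N,\beta')$ and $A(\tilde N,\beta)$. So $A_0$ and $A_1$ are joined by a
zig-zag of quasi-isomorphisms of CDGAs that live in degrees $\le9$. Each arrow
$A\to A'$ in it induces orientation-preserving quasi-isomorphisms
\[
 A\oplus A^\vee\longleftarrow A\oplus A'^{\vee}\longrightarrow A'\oplus A'^{\vee}.
\]
Thus $V_0$ and $V_1$ are weakly equivalent.

\smallskip\noindent\emph{The obstruction.}
Let $\OO$ be the localization of $\K[t_1,t_2]$ at the origin, and let $\sigma$ be
its involution $t\mapsto-t$. For a CDGA $W$ of finite type with cocycles $a_1,a_2$
that represent a basis of $\Hh^1(W)$, set
\[
 W(t)\coloneqq\bigl(W\otimes\OO,\ \Dd+t_1a_1+t_2a_2\bigr).
\]
If $z\in W(t)$ is closed, then $z\,\sigma(z)$ is closed for the untwisted
differential. This defines a map
\begin{equation}\label{Eq:Norm}
 \Hh^4(W(t))\longrightarrow\Hh^8(W)\otimes\OO,\qquad[z]\longmapsto[z\,\sigma(z)].
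\end{equation}
Replacing $a_i$ by $a_i+\Dd s_i$, with $s_i$ nilpotent by
Lemma~\ref{Lem:Primitive}, changes $W(t)$ by the isomorphism $e^{-t_1s_1-t_2s_2}$,
which preserves~\eqref{Eq:Norm}. A quasi-isomorphism $W\to W'$ of CDGAs of finite
type induces a quasi-isomorphism $W(t)\to W'(t)$. Indeed, the cone of the latter
map is a bounded below complex of finitely generated free $\OO$-modules that is
acyclic modulo the maximal ideal, so it is acyclic by Nakayama's lemma.
Hence~\eqref{Eq:Norm} is preserved by every zig-zag of finite type, provided that we
transport the basis of $\Hh^1$ along it.

For $W=V_\mu$ we have $\Hh^8(W)=\K h$. The module $\Hh^4(W(t))$ is free on
$z\coloneqq x-t_1p_1-t_2p_2$, and
\[
 z\,\sigma(z)=(1-\mu t_1t_2)\,h.
\]
For $\mu=0$ this value is $h$, whichever basis of $\Hh^1$ is used. A zig-zag of
finite type between $V_1$ and $V_0$ would therefore give
\[
 1-t_1t_2=c\,u\,\sigma(u)\qquad\text{with }c\in\K^\times,\ u\in\OO^\times.
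\]
The polynomial $1-t_1t_2$ is irreducible and $\sigma$-invariant, so it occurs with
even multiplicity in the rational function $u\,\sigma(u)$. This is a contradiction.
\end{example}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Bordemann} M.~Bordemann, \emph{Nondegenerate invariant bilinear forms on
nonassociative algebras}, Acta Math. Univ. Comenian. \textbf{66} (1997), 151--201.
\bibitem{CLS} H.~Cordova Bulens, P.~Lambrechts and D.~Stanley, \emph{Pretty rational
models for Poincar\'e duality pairs}, arXiv:1505.04818.
\bibitem{DP} A.~Dimca and \c S.~Papadima, \emph{Non-abelian cohomology jump loci from
an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014), 1350025.
\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy
theory}, Graduate Texts in Mathematics 205, Springer, 2001.
\bibitem{Gottlieb} D.~H.~Gottlieb, \emph{Poincar\'e duality and fibrations}, Proc.
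Amer. Math. Soc. \textbf{76} (1979), 148--150.
\bibitem{Hodge} P.~H\'ajek, \emph{Hodge decompositions and differential Poincar\'e
duality models}, arXiv:2004.07362.
\bibitem{Unique} P.~H\'ajek, \emph{Uniqueness of differential Poincar\'e duality
models}, arXiv:2609.14221.
\bibitem{Lambrechts} P.~Lambrechts, \emph{Cochain model for thickenings and its
application to rational LS-category}, Manuscripta Math. \textbf{103} (2000),
143--160.
\bibitem{LS} P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative
differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008),
495--509.
\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren der
mathematischen Wissenschaften 346, Springer, 2012.
\bibitem{MPPS} D.~A.~M\u acinic, \c S.~Papadima, C.~R.~Popescu and A.~I.~Suciu,
\emph{Flat connections and resonance varieties: from rank one to higher ranks},
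arXiv:1312.1439.
\bibitem{MSZ} A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Poincar\'e dualization
and Massey products}, arXiv:2203.15098.
\end{thebibliography}
\end{document}
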